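# Connectedness of Quot schemes of stable bundles

Claude

*Autonomous unpublished manuscript*

## Introduction

**(0.1)** The Hilbert scheme of a projective space is connected for every Hilbert polynomial. This theorem of Hartshorne [Ha] was extended by Pardue [Pa] to the schemes $Quot^P(E)$ of quotients of a direct sum $E$ of line bundles. Both proofs move a quotient by a large group acting on $E$. A stable bundle usually admits no such group, and its Quot schemes need not be connected.

Ramkumar [Ra] has recently asked when $Quot^P(E)$ is connected for a vector bundle $E$ on $\mathbb P^n$, and proposed stable bundles as the first case to study. We determine all the polynomials $P$ for which connectedness holds for every stable bundle.

**(0.2)** We work over an algebraically closed field $\mathbb K$ of characteristic 0 and assume $n\geq 2$. Stability means slope stability.

**(0.2.1) Theorem.** *Let $P$ be a numerical polynomial of degree $\leq n$ with positive leading coefficient. The following are equivalent:*

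*(i) For every stable vector bundle $E$ on $\mathbb P^n$, the scheme $Quot^P(E)$ is connected or empty.*

*(ii) Either $P$ is constant, or $n=2$ and $P(t)=\binom{t+k+2}{2}+c$ with $k\in\mathbb Z$ and $c\geq 0$.*

*If (ii) fails, there are stable bundles $E$ for which $Quot^P(E)$ has arbitrarily many connected components. When $\deg P<n$, they exist in every rank $r\geq n$.*

The case of constant $P$ is well known. The second family in (ii) comes from a connectedness theorem on the plane, in which the bound depends only on the slope.

**(0.2.2) Theorem.** *Let $K\neq 0$ be a torsion-free sheaf on $\mathbb P^2$ and let $d\geq 1$. If*
$$\chi\geq d\,\mu(K)+\frac{d(d+1)}{2},$$
*then $Quot^{dt+\chi}(K)$ is nonempty and connected.*

**(0.3)** Theorem 0.2.1 answers Ramkumar's question in its form uniform in $E$. We do not classify the individual pairs $(E,P)$ with connected Quot scheme. Our last result shows that such a classification would contain the connectedness problem for all projective schemes.

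**(0.3.1) Theorem.** *Let $Z$ be a projective scheme over $\mathbb K$ and let $1\leq e\leq n-1$. There are a stable vector bundle $E$ on $\mathbb P^n$ and a polynomial $P$ of degree $e$ such that $Quot^P(E)\simeq Z$ as schemes.*

**(0.4)** Section 1 collects what we need about Quot schemes and Hilbert polynomials.

In Section 2 we prove Theorem 0.2.2 and the implication (ii)$\Rightarrow$(i). We keep the support of a quotient fixed and use isolated points to move Euler characteristic between its components.

In Section 3 we start from a coherent sheaf $G$ and construct stable bundles whose quotients of small degree all come from $G$. Section 4 uses these bundles to finish the proof of Theorem 0.2.1.

Section 5 proves Theorem 0.3.1 by identifying a Quot scheme with the Grassmannian of submodules of a finite-dimensional module.

**(0.5)** The closest earlier work is [Ra]. There it is shown that the nonempty Quot schemes of the tangent bundle of $\mathbb P^2$ are connected, and that $Quot^{t+1}(E)$ consists of two points for a certain bundle $E$ of rank 2. Stable bundles with finitely many jumping lines, studied by Hulek [Hu], give examples of the same nature. On a smooth curve, Quot schemes of large degree are irreducible by Popa and Roth [PR], and Theorem 0.2.2 is a result of that kind. The presentation of a projective scheme in (5.1) is a known form of Reineke's theorem on quiver Grassmannians [Re]; see Hille [Hi] and Ringel [Ri]. Lowering the rank of a bundle by general sections, as in (3.2), is a standard device going back to Serre.

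## 1. Quot schemes and Hilbert polynomials

**(1.1) Conventions.** All sheaves are coherent. We write $P_F$ for the Hilbert polynomial of $F$ and $\mu=c_1/\operatorname{rk}$ for the slope. The projective scheme $Quot^P(E)$ parametrizes the quotients of $E$ with Hilbert polynomial $P$, see [HL, §2.2]. We denote a point by either the quotient or the kernel.

Two facts will be used repeatedly. First, a proper scheme over a connected base is connected if all its fibers are nonempty and connected. Second, the conditions
$$K''\subset K',\qquad \varphi|_{K'}=0$$
are closed when $K',K''\subset E$ vary in Quot schemes and $\varphi$ varies among the maps from $E$ to a fixed sheaf. Indeed, after a large twist the spaces of sections of the kernels generate them and form vector bundles on the Quot schemes.

The following statement is standard, cf. [EL].

**(1.1.1) Proposition.** *If the support of $K$ is all of $\mathbb P^n$, then $Quot^c(K)$ is nonempty and connected for every integer $c\geq 0$.*

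*Proof.* Use induction on $c$. The universal kernel on $Quot^c(K)\times\mathbb P^n$ has a nonzero fiber at every point. The scheme of one-dimensional quotients of these fibers is therefore nonempty and connected. It maps onto $Quot^{c+1}(K)$. ∎

**(1.2) The two leading coefficients.** Put $\Delta P(t)=P(t)-P(t-1)$ and fix $e\geq 1$. For a sheaf $F$ of dimension $\leq e$, define integers $d(F)$ and $\chi_e(F)$ by
$$\Delta^{e-1}P_F(t)=d(F)\,t+\chi_e(F).$$
Both are additive in exact sequences, $d(F)$ is the multiplicity of $F$ in dimension $e$, and $\chi_e(F(m))=\chi_e(F)+m\,d(F)$.

**(1.2.1) Lemma.** *If $F(-m)$ is globally generated, then $\chi_e(F)\geq m\,d(F)-d(F)^2$.*

*Proof.* We may take $m=0$. Then $F$ is an iterated extension of structure sheaves of subschemes $Y$. By Macaulay's description of Hilbert polynomials,
$$P_{\mathcal O_Y}(t)=\sum_i\binom{t+a_i-i+1}{a_i},\qquad e\geq a_1\geq a_2\geq\dots\geq 0.$$
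If exactly $\delta$ of the $a_i$ equal $e$, then $d(\mathcal O_Y)=\delta$ and $\chi_e(\mathcal O_Y)\geq\delta(3-\delta)/2\geq-\delta^2$. Add these inequalities. ∎

**(1.3) Sheaves with a given polynomial.** For a sheaf $G$ on $\mathbb P^n$, let $\Sigma_g(G)$ be the closed set where its fiber has dimension $\geq g$. Call $G$ *thin* if, for each $g$, this set is empty or has codimension $\geq g$. If $G,G'$ are thin, so is $G\oplus\gamma^*G'$ for a general $\gamma\in PGL_{n+1}$, since general translates intersect properly.

**(1.3.1) Lemma.** *Let $P$ be a numerical polynomial of degree $e<n$ with positive leading coefficient. Then $P=P_F$ for a thin sheaf $F$. If $e\geq1$, one can take $F=F_0\oplus T$, where $F_0$ is torsion-free of rank 1 on an integral subvariety $Y$ of dimension $e$, and $\dim T\leq e-2$.*

*Proof.* Use induction on $e$. For $e=0$ take distinct points. Let $e\geq 1$ and $\Delta^{e-1}P=dt+\chi$. In a linear subspace $\mathbb P^{e+1}$ with coordinates $x_0,\dots,x_e,y$, put
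$$Y=\{y^d=\ell_1\cdots\ell_d\},$$
where the $\ell_i$ are pairwise independent linear forms in $x_0,x_1$. This variety is integral by Eisenstein's criterion.

For $1\leq j\leq d$, the ideal $J=(y,\ell_1\cdots\ell_j)\subset\mathcal O_Y$ defines a subscheme $D$ of dimension $e-1$ and degree $j$. Thus $\chi_e(J(k))=\chi_e(\mathcal O_Y)+kd-j$. Choose $j,k$ so that this equals $\chi$. If $e=1$, take $F=J(k)$.

If $e\geq 2$, let $J'=(u_1\cdots u_q,v)\subset\mathcal O_Y$ for general linear forms $u_i,v$. Let $D'$ be its zero set, and put $F_0=JJ'(k)$. Locally $F_0$ needs at most one generator outside $D\cup D'$, at most two outside $D\cap D'$, and at most four anywhere. Since $\dim(D\cup D')\leq n-2$ and $\dim(D\cap D')\leq n-4$, it is thin.

The sheaf $J/JJ'$ has dimension $e-2$ and multiplicity $\geq q$. So for large $q$ the polynomial $P-P_{F_0}$ has degree $e-2$ and positive leading coefficient. Take for $T$ a general translate of a thin sheaf with this polynomial. ∎

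## 2. Connected Quot schemes on the plane

**(2.1) Fixing the support.** In this section $n=2$. The *cycle* of a sheaf of dimension 1 is the sum of the curves in its support, each weighted by the length of the sheaf at its generic point. Taking the cycle defines a morphism
$$Quot^{dt+\chi}(K)\longrightarrow|\mathcal O(d)|,$$
see [KM, Ch. II]. Denote its fiber over $C$ by $Q(K,C,\chi)$.

Fix a rational number $\mu$ and put
$$f(d)=\mu d+\frac{d(d+1)}2,\qquad\text{so that}\qquad f(d_1+d_2)=f(d_1)+f(d_2)+d_1d_2.\tag{2.1.1}$$
Theorem 0.2.2 follows from the corresponding statement about the fibers.

**(2.1.2) Theorem.** *Let $K\neq0$ be torsion-free with $\mu(K)\leq\mu$, and let $C$ be an effective divisor of degree $d\geq1$. If $\chi\geq f(d)$, then $Q(K,C,\chi)$ is nonempty and connected.*

The proof occupies (2.2) and (2.3).

**(2.2) Integral curves.** Let $p_\delta=(\delta-1)(\delta-2)/2$ be the arithmetic genus of a plane curve of degree $\delta$, and put
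$$\tau(\delta)=\lfloor\mu\delta\rfloor+1+p_\delta .$$
Then $\tau(\delta)\leq f(\delta)$ for all $\delta\geq 1$.

**(2.2.1) Proposition.** *Let $K$ be as in (2.1.2) and let $C$ be integral of degree $\delta$. If $\chi\geq\tau(\delta)$, then $Q=Q(K,C,\chi)$ is nonempty and connected.*

*Proof.* Let $L$ be a torsion-free sheaf of rank 1 on $C$ with $\chi(L)\leq\chi$. Let $Q_L\subset Q$ be the set of quotients admitting a nonzero map to $L$. It is the image of the closed set
$$\{(K',[\varphi])\ :\ \varphi|_{K'}=0\}\subset Q\times\mathbb P(\operatorname{Hom}(K,L)),$$
where $\mathbb P$ denotes the space of lines. The fiber of this set over $[\varphi]$ is $Quot^c(\ker\varphi)$, with $c=\chi-\chi(\operatorname{im}\varphi)\geq 0$. By (1.1.1), $Q_L$ is nonempty and connected whenever $\operatorname{Hom}(K,L)\neq 0$.

Put $a=\lfloor\mu\delta\rfloor+1$. The dual $K^*$ is locally free and $H^0(K^*\otimes L)\subset\operatorname{Hom}(K,L)$. Since
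$$\chi(K^*\otimes L)=\operatorname{rk}(K)\,\bigl(\chi(L)-\mu(K)\delta\bigr),$$
we have $Q_L\neq\emptyset$ if $\chi(L)\geq a$.

Let $\nu:\widetilde C\to C$ be the normalization and $g$ its genus. Fix a line bundle $M$ on $\widetilde C$ with $\chi(M)=a+p_\delta=\tau(\delta)$. Then $Q_{\nu_*M}$ is nonempty and connected. We join an arbitrary $F\in Q$ to it.

Let $\overline F$ be the quotient of $F$ by its largest subsheaf of finite length, so that $F\in Q_{\overline F}$. If $\chi(\overline F)\leq a$, put $L=\overline F$. Otherwise choose a subsheaf $L\subset\overline F$ of finite colength with $\chi(L)=a$. In both cases
$$\chi(L)\leq a,\qquad\emptyset\neq Q_L\subset Q_{\overline F}.$$
Let $\widetilde L$ be $\nu^*L$ modulo torsion. At each point of $C$, a general local section of $L$ generates $\nu_*\widetilde L$ over $\nu_*\mathcal O_{\widetilde C}$. Hence $\chi(\widetilde L)\leq a+p_\delta-g$, that is, $\deg M-\deg\widetilde L\geq g$. By Riemann–Roch, $\widetilde L$ embeds in $M$. So $L$ embeds in $\nu_*M$ and $Q_L\subset Q_{\nu_*M}$. ∎

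**(2.3) Arbitrary curves.** We split off one component at a time. The next lemma selects the component.

**(2.3.1) Lemma.** *Let $F$ have dimension 1 and multiplicity $d$, with $\chi(F)\geq f(d)$. Then $F$ has a subsheaf $L$ whose cycle is an integral curve, of degree $\delta$ say, and such that $\chi(L)\geq f(\delta)$.*

*Proof.* Use induction on $d$. Let $h$ be the equation of an integral curve $C_1$ of degree $\delta$ in the support of $F$. Put
$$F_1=\ker(h:F\to F(\delta)),\qquad F_2=\operatorname{im}(h:F(-\delta)\to F)\simeq(F/F_1)(-\delta).$$
Their multiplicities satisfy $d_1+d_2=d$ and $d_1\geq\delta$. If $d_2>0$, then
$$\chi(F_1)+\chi(F_2)=\chi(F)-\delta d_2\geq f(d_1)+f(d_2),$$
so the induction hypothesis applies to $F_1$ or to $F_2$.

If $d_2=0$, then $\overline F$ is torsion-free of rank $m=d/\delta$ on $C_1$. For $m=1$ take $L=F$. For $m\geq2$, any line bundle $N$ on $C_1$ of degree $\lceil\chi(\overline F)/m\rceil-1$ embeds in $\overline F$, because $\chi(N^{-1}\otimes\overline F)>0$. Its preimage $L\subset F$ satisfies
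$$\chi(L)\geq\frac{\chi(F)}m-p_\delta\geq f(\delta)+\frac{(m-1)\delta^2}2-p_\delta\geq f(\delta).\qquad∎$$

*Proof of Theorem 2.1.2.* We use induction on $d$. By (2.2.1) we may assume that $C$ is not integral. Write $Q=Q(K,C,\chi)$.

Let $C_1$ be an integral component of $C$, of degree $\delta_1$, and put
$$C'=C-C_1,\qquad\tau_1=\tau(\delta_1),\qquad\chi_0=\lceil f(d-\delta_1)\rceil.$$
By (2.1.1), $\chi_0\leq\chi-\tau_1$. Let $R(\chi')\subset Q$ consist of the $F$ which have a quotient with cycle $C'$ and Euler characteristic $\chi'$. It is the image of the closed set
$$\{(K',K'')\ :\ K''\subset K'\}\subset Q(K,C',\chi')\times Q.$$
The fiber of this set over $K'$ is $Q(K',C_1,\chi-\chi')$, and $\mu(K')\leq\mu$. By induction and (2.2.1), $R(\chi')$ is nonempty and connected for $\chi_0\leq\chi'\leq\chi-\tau_1$. Let $\Gamma(C_1)$ be the connected component of $Q$ containing $R(\chi_0)$. We claim that
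$$R(\chi')\subset\Gamma(C_1)\quad\text{for all }\chi'\leq\chi-\tau_1.\tag{2.3.2}$$

Suppose first that $\chi'\geq\chi_0$. Choose $K'$ of colength $\chi'-\chi_0$ in the kernel of a point of $Q(K,C',\chi_0)$. The fiber over $K'$ gives points of $R(\chi')\cap R(\chi_0)$. As $R(\chi')$ is connected, the claim follows.

Suppose next that $\chi'<\chi_0$, and let $F=K/K''\in R(\chi')$ with $K''\subset K'$ as above. Then $F$ lies in the connected subset $Q(K',C_1,\chi-\chi')$ of $Q$. This subset contains a quotient of $K'$ of the form $L\oplus S$, where $L\in Q(K',C_1,\tau_1)$ and $S$ consists of $\chi-\chi'-\tau_1$ distinct points outside the supports of $L$ and $K/K'$. Let $S'$ consist of $\chi_0-\chi'$ of these points. The corresponding quotient of $K$ maps onto $(K/K')\oplus S'$, so it lies in $R(\chi_0)$. This proves (2.3.2).

By (2.3.1) and (2.3.2), every point of $Q$ lies in $\Gamma(C_1)$ for some $C_1$. It remains to prove that $\Gamma(C_1)=\Gamma(C_2)$ for distinct components $C_1,C_2$.

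Put $\chi_{12}=\lceil f(d-\delta_1-\delta_2)\rceil$. By induction there is $K_{12}\subset K$ whose quotient has cycle $C-C_1-C_2$ and Euler characteristic $\chi_{12}$; if this cycle is zero, take $K_{12}=K$. For $i=1,2$ choose a kernel $K_i\in Q(K_{12},C_i,\tau_i)$. The sheaf $K_{12}/(K_1\cap K_2)$ has finite colength in $K_{12}/K_1\oplus K_{12}/K_2$. Hence $K/(K_1\cap K_2)$ has cycle $C$, and its Euler characteristic is at most
$$\chi_{12}+\tau_1+\tau_2\leq f(d)\leq\chi.$$
A subsheaf of suitable finite colength in $K_1\cap K_2$ therefore gives a point $F\in Q$. Its quotient $K/K_2$ has cycle $C-C_1$ and Euler characteristic $\chi_{12}+\tau_2\leq\chi-\tau_1$. By (2.3.2), $F\in\Gamma(C_1)$, and by symmetry $F\in\Gamma(C_2)$. ∎

**(2.4) Quotients of rank one.** Together with (1.1.1), the next result gives the implication (ii)$\Rightarrow$(i) of Theorem 0.2.1.

**(2.4.1) Theorem.** *Let $E$ be a semistable bundle on $\mathbb P^2$ and let $P(t)=\binom{t+k+2}2+c$ with $c\geq0$. Then $Quot^P(E)$ is connected or empty.*

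*Proof.* After a twist we may assume $k=0$. If $\operatorname{rk}E=1$, there is at most one point, so let $\operatorname{rk}E\geq2$.

A quotient $F$ with polynomial $P$ has rank 1 and $c_1=0$. Modulo torsion it has $c_1\leq 0$, so it admits a nonzero map to $\mathcal O$. Thus the closed set
$$\{(K',[\varphi])\ :\ \varphi|_{K'}=0\}\subset Quot^P(E)\times\mathbb P(\operatorname{Hom}(E,\mathcal O))$$
maps onto $Quot^P(E)$. It suffices to show that its fiber over each $[\varphi]$ is nonempty and connected.

Write $\operatorname{im}\varphi\simeq I_Z(-j)$, with $j\geq0$ and $Z$ finite, and let $K=\ker\varphi$. The fiber is $Quot^{jt+\chi}(K)$, where
$$\chi=c+\operatorname{length}(Z)+\frac{j(3-j)}2.$$
If $j=0$, apply (1.1.1). If $j>0$, semistability gives $\mu(K)\leq\mu(E)\leq-j$. Hence
$$j\,\mu(K)+\frac{j(j+1)}2\leq\frac{j(1-j)}2\leq\chi,$$
and Theorem 0.2.2 applies. ∎

## 3. Stable bundles with a prescribed quotient

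**(3.1) Stability on a curve.** Let $C\subset\mathbb P^n$ be a smooth curve. If $E|_C$ is stable, then the bundle $E$ is stable. Indeed, $E$ remains stable on a general translate of $C$, and such a translate avoids the locus where a given saturated subsheaf fails to be a subbundle.

**(3.1.1) Lemma.** *Let $C$ be a smooth projective curve of genus $\geq2$ and let $B^+$ be a bundle of rank $N\geq 2$ on $C$. Let $B\subset B^+$ be a subsheaf of finite colength whose image in every fiber of $B^+$ is nonzero. For every line bundle $L$ of sufficiently large degree, there is a map $L^{-1}\to B$ which embeds $L^{-1}$ as a subbundle of $B^+$ with stable quotient.*

*Proof.* Choose an effective divisor $D$ with $B^+(-D)\subset B$. Choose a section $v$ of $B^+|_D$ which comes from $B$ and is nonzero at each point of $D$. Let $V$ be a stable bundle of rank $N-1$ and determinant $\det B^+\otimes L$; it exists since the genus is at least 2. Fix a surjection $\varphi_0:B^+|_D\to V|_D$ with kernel $\mathcal O_Dv$.

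If $\deg L$ is large, Serre duality and the stability of $V$ give
$$H^1\bigl(C,(B^+)^*\otimes V(-D-p)\bigr)=0\quad\text{for all }p\in C.$$
So the maps $\varphi:B^+\to V$ extending $\varphi_0$ form a nonempty affine space, and their values at any $p\notin D$ are arbitrary. The non-surjective maps $\mathbb K^N\to\mathbb K^{N-1}$ have codimension 2, so a general $\varphi$ is surjective. Its kernel is isomorphic to $L^{-1}$, by comparing determinants. The kernel restricts to $\mathcal O_Dv$ on $D$ and therefore lies in $B$. ∎

**(3.2) Torsion quotients.** In the rest of this section, $G$ is a sheaf on $\mathbb P^n$ and $a\geq0$ is an integer such that $G(a)$ is globally generated.

**(3.2.1) Lemma.** *For every $m\geq0$ there is a vector bundle $E$, with $E(a)$ globally generated, and an exact sequence*
$$\mathcal O(m)^b\longrightarrow E\longrightarrow G\longrightarrow0.\tag{3.2.2}$$

*Proof.* Present $G$ as the cokernel of $u:\mathcal O(-a')^{c'}\to\mathcal O(-a)^c$ with $a'\geq0$. Choose a subbundle embedding $v:\mathcal O(-a')^{c'}\to\mathcal O(m)^b$, and let $E$ be the cokernel of $(u,v)$. ∎

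**(3.2.3) Proposition.** *Suppose that $G$ is a torsion sheaf, and that $r\geq g+\dim\Sigma_g(G)$ for all $g\geq0$ with $\Sigma_g(G)\neq\emptyset$. Then for every $m\geq 0$ there is an exact sequence (3.2.2) with $E$ a stable bundle of rank $r$. If $G$ is thin, any $r\geq n$ is allowed.*

*Proof.* Start with a sequence (3.2.2). By adding copies of $\mathcal O(m)$, we may assume that $N=\operatorname{rk}E\geq r+1$.

At a point where the fiber of $G$ has dimension $g$, the image of $\mathcal O(m)^b$ in the fiber of $E$ has dimension $N-g>\dim\Sigma_g(G)$. So for $M\geq0$, a general map $\sigma:\mathcal O(-M)\to\mathcal O(m)^b$ embeds $\mathcal O(-M)$ as a subbundle of $E$. The quotient bundle again fits into a sequence (3.2.2). Repeating this, we arrive at $N=r+1$.

We now choose the last $\sigma$ so that the quotient is stable. Let $C$ be a smooth plane quartic in $\mathbb P^n$ not contained in the support of $G$. Put $B^+=E|_C$, and let $B\subset B^+$ be the image of $\mathcal O(m)^b$. For $M\gg0$, Lemma 3.1.1 applies with $L=\mathcal O_C(M)$, and every section of $B(M)$ lifts to $\mathcal O(m+M)^b$. Since stability is open, the quotient by a general $\sigma$ is stable on $C$, hence stable. ∎

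**(3.2.4) Lemma.** *Let $e\geq 1$, $d\geq 1$, and consider a sequence (3.2.2) with $m\geq0$ and $m>\chi+ad+d^2$. Let $F$ be a quotient of $E$ of dimension $e$ with $\Delta^{e-1}P_F=dt+\chi$. Then the image $F'$ of $\mathcal O(m)^b$ in $F$ has dimension $<e$.*

*Proof.* The sheaf $F/F'$ is a quotient of $G$. Applying (1.2.1) to $F'$ and to $F/F'$ gives $\chi\geq m\,d(F')-ad-d^2$. Hence $d(F')=0$. ∎

**(3.3) Quotients of positive rank.** A stable bundle of large slope has no torsion-free quotient of small slope. To allow such quotients, we lower the slope by taking a kernel.

**(3.3.1) Proposition.** *Let $G$ be any sheaf, and let $s\geq1$ and $l$ be integers. For $m\geq0$ with $m>l+sa$, there are exact sequences*
$$\mathcal O(m)^b\to E_1\to G\to0,\qquad0\to E\to E_1\xrightarrow{\ \psi\ }\mathcal O(M)\to0,$$
*with $E_1$ locally free, such that:*

*(a) The composition $\mathcal O(m)^b\to\mathcal O(M)$ is surjective. In particular, $E\to G$ is surjective.*

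*(b) The bundle $E$ is stable.*

*(c) Every torsion-free quotient of $E$ of rank $s$ and degree $\leq l$ factors through $G$.*

*Proof.* Choose $h$ such that $b_0=h^0(\mathcal O(h))$ satisfies $b_0-1>sh$; this is possible since $n\geq2$. Let $U$ be the kernel of the evaluation map $\mathrm{ev}:\mathcal O^{b_0}\to\mathcal O(h)$. It is semistable by Flenner [Fl, Cor. 2.2], and so are the exterior powers of $U^*$ [HL, §3.2]. For $1\leq j\leq s$, the slope of $\Lambda^jU^*$ is $jh/(b_0-1)<1$. Thus its negative twists have no sections.

Let $\rho:\mathbb P^n\to\mathbb P^n$ raise the coordinates to the $q$th power. For $i<0$, the sheaf $\rho_*\mathcal O(i)$ is a sum of line bundles of negative degree. The projection formula gives
$$H^0\bigl((\rho^*\Lambda^jU^*)(i)\bigr)=0,\qquad1\leq j\leq s,\quad i<0.\tag{3.3.2}$$

Let $E_2$ be a bundle given by (3.2.1). Put $E_1=E_2\oplus\mathcal O(m)^{b_0}$ and $M=m+qh$. The maps $\psi$ satisfying (a) form an open subset of $\operatorname{Hom}(E_1,\mathcal O(M))$. On this subset consider the condition that the restriction map
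$$\operatorname{Hom}(\Lambda^sE_1,\mathcal O(l))\longrightarrow\operatorname{Hom}(\Lambda^sE,\mathcal O(l))\tag{3.3.3}$$
be bijective. It is open, since injectivity is open and the dimension of the target is upper semicontinuous.

Both conditions hold for $\psi=(0,\rho^*\mathrm{ev})$. Indeed, for this map $E=E_2\oplus(\rho^*U)(m)$. The bundle $\Lambda^{s-j}E_2^*$ embeds in a sum of copies of $\mathcal O((s-j)a)$, and $l+(s-j)a-jm<0$ for $j\geq1$. By (3.3.2), both sides of (3.3.3) reduce to $\operatorname{Hom}(\Lambda^sE_2,\mathcal O(l))$.

So a general $\psi$ satisfies (a) and makes (3.3.3) bijective. If $q\gg0$, it also satisfies (b). To see this, apply (3.1.1) to $B=B^+=E_1^*|_C$ on a smooth plane quartic $C$, and lift the resulting section to $E_1^*(M)$.

It remains to prove (c). Since $m-(s-1)a>l$, the exact sequence
$$\mathcal O(m)^b\otimes\Lambda^{s-1}E_1\to\Lambda^sE_1\to\Lambda^sG\to0$$
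shows that every map $\Lambda^sE_1\to\mathcal O(l)$ factors through $\Lambda^sG$. By (3.3.3), the same holds for $\Lambda^sE$.

Let $F$ be a quotient as in (c). Choose a nonzero map $\det F\to\mathcal O(l)$. The composition $\Lambda^sE\to\det F\to\mathcal O(l)$ factors through $\Lambda^sG$. At the generic point, therefore, every $v\in\ker(E\to G)$ satisfies $v\wedge\Lambda^{s-1}F=0$, so $v$ maps to zero in $F$. As $F$ is torsion-free, (c) follows. ∎

## 4. Disconnected Quot schemes

We now complete the proof of Theorem 0.2.1. Fix a polynomial $P$ not listed in (ii), and an integer $N\geq 1$. We construct a stable bundle $E$ such that $Quot^P(E)$ has at least $N$ connected components.

**(4.1) The case $\deg P<n$.** Let $e=\deg P\geq1$ and $\Delta^{e-1}P=dt+\chi$. Take $N$ general translates $G_1,\dots,G_N$ of the sheaf constructed in (1.3.1). The corresponding translates $Y_1,\dots,Y_N$ of $Y$ are distinct and have degree $d$. The sum $G=\bigoplus G_i$ is thin. For any $r\geq n$, Proposition 3.2.3 gives a stable bundle $E$ of rank $r$ and a sequence (3.2.2), with $m$ as large as (3.2.4) requires.

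Let $Q_i\subset Quot^P(E)$ consist of the quotients whose support contains $Y_i$. It is closed, because the support of the universal quotient is closed. It is nonempty, because it contains $G_i$.

Let $F\in Quot^P(E)$. By (3.2.4), $F$ agrees with a quotient of $G$ outside a set of dimension $<e$. The sheaf $G$ has length 1 at the generic point of each $Y_i$, and its support has no other component of dimension $e$. Since $d(F)=d$, the support of $F$ contains exactly one $Y_i$. Thus $Quot^P(E)$ is the disjoint union of $Q_1,\dots,Q_N$.

**(4.2) The case $\deg P=n\geq3$.** The polynomial $P$ determines the rank $s$ and the degree $l$ of a quotient. Put $F_0=\mathcal O^{s-1}\oplus\mathcal O(l-1)$ and $P'=P-P_{F_0}$. Then $\Delta^{n-2}P'=t+\chi$ for some integer $\chi$.

By (1.3.1), there are sheaves $T_1,\dots,T_N$ with polynomial $P'$ whose supports consist of distinct hyperplanes $H_i$ and pieces of smaller dimension. Apply (3.3.1) to $G=F_0\oplus\bigoplus T_i$, taking also $m\geq\chi$. Put
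$$W_1=\ker(E_1\to F_0),\qquad W=\ker(E\to F_0).$$
We have exact sequences
$$\mathcal O(m)^b\to W_1\to\bigoplus T_i\to0,\qquad0\to W\to W_1\to\mathcal O(M)\to0,$$
and $W$ maps onto $\bigoplus T_i$.

Let $F\in Quot^P(E)$. Modulo torsion, $F$ has rank $s$ and degree $\leq l$. By (3.3.1)(c) this torsion-free quotient factors through $G$, so it is $F_0$. Therefore the closed embedding $Quot^{P'}(W)\to Quot^P(E)$ is bijective.

Let $T\in Quot^{P'}(W)$. Its support contains a unique hyperplane $H$. Modulo its largest subsheaf of dimension $<n-1$, the sheaf $T$ is torsion-free of rank 1 on $H$. The reflexive hull of this quotient on $H$ is $\mathcal O_H(k)$, with $k+1\leq\chi$. We get a nonzero map $W\to\mathcal O_H(k)$. It extends to $W_1$, because $n\geq3$ gives
$$\operatorname{Ext}^1(\mathcal O(M),\mathcal O_H(k))=H^1(H,\mathcal O_H(k-M))=0.$$
The extension vanishes on $\mathcal O(m)^b$, since $m>k$. So it factors through $\bigoplus T_i$, and $H$ is one of the $H_i$. As in (4.1), the conditions $H_i\subset\operatorname{Supp}T$ divide $Quot^{P'}(W)$ into $N$ disjoint nonempty closed sets.

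**(4.3) The case $\deg P=n=2$.** Again let $s$ and $l$ be the rank and degree determined by $P$. For $F\in Quot^P(E)$, write $F^{\mathrm{tf}}$ for $F$ modulo torsion.

*Rank one.* Since (ii) fails, $P(t)=\binom{t+l+2}2-c$ with $c>0$. Choose disjoint sets $Z_1,\dots,Z_N$ of $c$ points each, and apply (3.3.1) to $G=\bigoplus I_{Z_i}(l)$.

For $F\in Quot^P(E)$, the sheaf $F^{\mathrm{tf}}$ is a quotient of $G$ of rank 1 and degree $\leq l$. Hence it is the image of a map $G\to\mathcal O(l)$ given by scalars $\lambda_1,\dots,\lambda_N$. If two of these are nonzero, the image is $\mathcal O(l)$, whose Hilbert polynomial exceeds $P$. So exactly one is nonzero, and $F=I_{Z_i}(l)$. Thus $Quot^P(E)$ has exactly $N$ points.

*Rank $s\geq2$.* By (3.1.1), the cokernel of a general map $\mathcal O(-M)\to\mathcal O^{s+1}$ is a stable bundle for $M\gg0$. Its discriminant $c_1^2-2s\operatorname{ch}_2$ equals $(s+1)M^2$. Take $M\equiv l\pmod s$ and twist the bundle to have degree $l$. Its Euler characteristic tends to $-\infty$ as $M$ grows. So there are pairwise non-isomorphic stable bundles $G_1,\dots,G_N$ of rank $s$ and degree $l$ such that each $P-P_{G_i}$ is a nonnegative constant $c_i$.

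Apply (3.3.1) to $G=\bigoplus G_i$. For $F\in Quot^P(E)$, the sheaf $F^{\mathrm{tf}}$ is a quotient of the semistable bundle $G$ and has slope $\leq\mu(G)$. It is therefore semistable of slope $\mu(G)$. A nonzero map $G_i\to F^{\mathrm{tf}}$ is then injective with cokernel of finite length. Since $G_i$ is locally free and $F^{\mathrm{tf}}$ is torsion-free, this map is an isomorphism. This happens for exactly one $i$.

Hence $Quot^P(E)$ is, as a set, the disjoint union of the closed subschemes $Quot^{c_i}(\ker(E\to G_i))$. They are nonempty by (1.1.1). The proof of Theorem 0.2.1 is complete. ∎

**(4.4) Remark.** Semistability cannot be dropped from (2.4.1). For $P$ as there, $P'=P-P_{\mathcal O(k-1)}$ has degree 1. Let $W$ be the bundle constructed for $P'$ in (4.1), with $m>k$, and put $E=\mathcal O(k-1)\oplus W$. There is no nonzero map $W\to\mathcal O(k)$. So $F^{\mathrm{tf}}=\mathcal O(k-1)$ for every $F\in Quot^P(E)$, and $Quot^P(E)$ is homeomorphic to $Quot^{P'}(W)$. Thus, when all vector bundles are allowed, only the constant polynomials guarantee connectedness.

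## 5. Quot schemes as Grassmannians of submodules

**(5.1) The finite-dimensional step.** Let $A$ be an associative algebra and $M$ a finite-dimensional $A$-module. The submodules of codimension $d$ form a closed subscheme of the Grassmannian of $M$, the $A$-Grassmannian of [CK, (1.3)]. We denote it by $Gr_A^d(M)$. Its $S$-points are the $A$-invariant subbundles of corank $d$ in $M\otimes\mathcal O_S$.

**(5.1.1) Proposition.** *Let $A=\mathbb K\langle\alpha,\beta\rangle$ be the free algebra on two generators. Every projective scheme $Z$ is isomorphic to some $Gr_A^d(M)$ with $d\geq1$.*

*Proof.* After a Veronese embedding, $Z$ is defined in $\operatorname{Proj}S(U_1)$ by a space of quadrics $I_2$. Let $z_1,\dots,z_k$ be a basis of $U_1$; we may assume $k\geq2$. Put $U_2=S^2U_1/I_2$.

Consider pairs of line bundle quotients $p_j:U_j\otimes\mathcal O_S\to L_j$, $j=1,2$, such that $z_i\cdot\ker p_1\subset\ker p_2$ for all $i$. This condition says that $S^2U_1\otimes\mathcal O_S\to L_2$ factors through $L_1^{\otimes2}$. The resulting surjection $L_1^{\otimes2}\to L_2$ is an isomorphism. So $p_2$ is determined by $p_1$, and it exists precisely when $I_2$ maps to zero in $L_1^{\otimes2}$. These pairs are thus the $S$-points of $Z$.

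Let $M=U_1^{\oplus k}\oplus U_2^{\oplus(k+1)}$ and $d=2k+1$. Let $\alpha$ act on the $2k+1$ summands by distinct scalars. Let $\beta$ have the following nonzero blocks:

- identity maps permuting the copies of $U_1$ cyclically;
- identity maps permuting the copies of $U_2$ cyclically;
- multiplication by $z_i$ from the $i$th copy of $U_1$ to the first copy of $U_2$.

The projections onto the summands are polynomials in $\alpha$. So an invariant subbundle is preserved by them and by each block of $\beta$. It therefore has the form $V_1^{\oplus k}\oplus V_2^{\oplus(k+1)}$ with $z_iV_1\subset V_2$ for all $i$, and every subbundle of this form is invariant. The coranks $u,v$ of $V_1,V_2$ satisfy $ku+(k+1)v=2k+1$, which forces $u=v=1$. ∎

**(5.2) From modules to sheaves.** Let $1\leq e\leq n-1$, and choose a linear subspace $\mathbb P^{e+1}\subset\mathbb P^n$ with coordinates $x_0,\dots,x_e,y$. For $M$ and $d$ as in (5.1.1), put
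$$G=\operatorname{coker}\bigl(y-x_0\alpha-x_1\beta:\ M\otimes\mathcal O_{\mathbb P^{e+1}}(-1)\to M\otimes\mathcal O_{\mathbb P^{e+1}}\bigr),\qquad P(t)=d\binom{t+e}e.$$
The support of $G$ misses the point $(0:\dots:0:1)$. Let $\pi$ be the projection from this point to $\mathbb P^e$. It is finite on the support of $G$ and preserves Hilbert polynomials. We have $\pi_*G=M\otimes\mathcal O_{\mathbb P^e}$, and $y$ acts on this sheaf as $x_0\alpha+x_1\beta$.

**(5.2.1) Lemma.** *(a) A quotient of $G$ of multiplicity $d$ in dimension $e$ has Hilbert polynomial $\geq P$ for $t\gg0$.*

*(b) We have $Quot^P(G)\simeq Gr_A^d(M)$, and $\pi_*F\simeq\mathcal O^d$ for every point $F$ of this scheme.*

*Proof.* Part (a) holds because the trivial bundle $\pi_*G$ is Gieseker semistable.

The Gieseker semistable sheaves with a fixed reduced Hilbert polynomial form an abelian category, and $\mathcal O$ is simple in its category. So a quotient of $M\otimes\mathcal O$ with polynomial $P$ has kernel $M'\otimes\mathcal O$ for a subspace $M'\subset M$. The tangent space to the Quot scheme at this point is $\operatorname{Hom}(M',M/M')$. The closed embedding of the ordinary Grassmannian into $Quot^P(M\otimes\mathcal O)$ is therefore bijective on points and on tangent spaces. As the Grassmannian is smooth, this embedding is an isomorphism.

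Over any base, the quotients of $G$ correspond to the quotients of $\pi_*G$ compatible with the action of $y$. A subbundle of $M\otimes\mathcal O_S$ is compatible with $x_0\alpha+x_1\beta$ exactly when it is invariant under $\alpha$ and $\beta$. This proves (b). ∎

**(5.3) Proof of Theorem 0.3.1.** By (5.1.1) and (5.2.1), $Z\simeq Quot^P(G)$. The sheaf $G$ is a torsion sheaf on $\mathbb P^n$. So (3.2.3) gives a stable bundle $E$ and a sequence (3.2.2), with $m>0$ as large as (3.2.4) requires. We show that the closed embedding $Quot^P(G)\to Quot^P(E)$ is an isomorphism.

Let $F\in Quot^P(E)$, and let $F'$ be the image of $\mathcal O(m)^b$ in $F$. By (3.2.4), $F/F'$ is a quotient of $G$ of multiplicity $d$. Then (5.2.1)(a) forces $F'=0$. By (5.2.1)(b), $H^0(F(-m))=0$.

Now let $\mathcal F$ be the universal quotient on $Quot^P(E)\times\mathbb P^n$. By cohomology and base change, the direct image of $\mathcal F(-m)$ on $Quot^P(E)$ is zero. Hence the map $\mathcal O(m)^b\to\mathcal F$ vanishes, and the universal quotient factors through $G$. This gives the inverse morphism. ∎
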